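\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\parP}{\oplus\mathrm{P}}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\sgn}{sgn}

\title{Realisation numbers of rigid graphs:\\ parity in the plane and obstructions in space}
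\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dewar, Nixon and Smith recently gave necessary conditions for a rigid graph to have an odd number of complex realisations.
We prove that deciding this property in the plane is $\parP$-complete, so it has no good characterisation unless the polynomial hierarchy collapses.
The same construction shows that the real realisation number is $\parP$-hard to compute.
We then show that the two combinatorial methods for counting planar realisations have no direct analogue in three dimensions.
The matrix of 3-realisation numbers obtained by gluing graphs along four vertices has infinite rank, whereas the corresponding planar matrix has rank three.
Moreover, for every odd prime $q$, some minimally 3-rigid graph has strictly fewer realisations in characteristic $q$ than over the complex numbers.
\end{abstract}

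\section{Introduction}\label{sec:intro}

A framework $(G,p)$ places each vertex $v$ of a graph $G=(V,E)$ at a point $p(v)$ of $\RR^d$ or $\CC^d$, and treats each edge as a bar of fixed length.
The graph is \emph{$d$-rigid} if its generic frameworks can move only by isometries \cite{AR}.
In that case, up to isometry, finitely many frameworks share the edge lengths of a given generic one.
Over $\CC$ their number depends only on $G$ and $d$, and is called the \emph{$d$-realisation number} $c_d(G)$.
Over $\RR$ it varies with the framework, and its largest value is the \emph{real $d$-realisation number} $r_d(G)$.
For bounds and basic properties, see \cite{BS,DNSd,JO,ST}.

In the plane there are two combinatorial ways to compute $c_2(G)$ for a minimally rigid graph.
The first is tropical.
It gives the recursion of Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho \cite{CGGKLS}, and the formula of Clarke et al.\ \cite{Clarke} in terms of the cycle matroid of $G$.
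The second is the theory of \emph{calligraphs} of Grasegger, El Hilany and Lubbes \cite{GHL}.
When $G$ is cut into two mechanisms along an edge and a vertex, it summarises each side by three integers, and recovers $c_2(G)$ from a bilinear form.
Finding a comparable method in three dimensions is a basic open problem.

Even in the plane, the values of $c_2$ are poorly understood.
The number of real realisations of a generic framework is either one or even \cite{GHT}, but there is a graph on eight vertices with $c_2(G)=45$ (see \cite{JO,DNS}).
Dewar, Nixon and Smith \cite{DNS} began a systematic study of this phenomenon.
They proved that a graph with $c_2(G)$ odd and greater than one is a \emph{2-MIG}: it is minimally 2-rigid, and its only proper rigid subgraphs are single edges or vertices.
They also used calligraphs to find infinitely many such graphs.
Not every 2-MIG has an odd realisation number, since $c_2(K_{3,3})=8$, and it is natural to ask which ones do.

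\subsection{Our contributions}

We first determine the complexity of this question.
Recall that $\parP$ is the class of problems asking whether an NP search problem has an odd number of solutions.

\begin{restatable}{theorem}{paritythm}\label{thm:parity}
Deciding whether a minimally 2-rigid graph has an odd 2-realisation number is $\parP$-complete under polynomial-time many-one reductions, even when the input is a 2-MIG.
\end{restatable}

By Toda's theorem \cite{Toda}, it follows that graphs with an odd realisation number cannot be characterised by polynomially checkable certificates unless the polynomial hierarchy collapses.
Hardness of exact computation would not give this conclusion: the permanent is hard to compute, but its parity is easy.
The proof is an explicit congruence.
From a suitable bipartite graph $B$ we build a graph of linear size whose realisation number has the same parity as the number of Hamiltonian cycles of $B$.
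Along the way we obtain a family for which the real realisation number can be determined exactly.

\begin{restatable}{theorem}{realthm}\label{thm:real}
Computing $r_2(G)$ is $\parP$-hard, even for minimally 2-rigid graphs with $r_2(G)=c_2(G)$.
\end{restatable}

Our other two theorems concern three dimensions, where the difficulty is of a different kind.
The first shows that there is no theory of calligraphs in space.

\begin{restatable}{theorem}{rankthm}\label{thm:rank}
Let $S$ be a triangle with one pendant edge.
There is an infinite sequence of graphs $F_r$ containing $S$ with the following properties.
Gluing a copy of $F_r$ to a copy of $F_{r'}$ along $S$ always gives a minimally 3-rigid graph, and the matrix $\big(c_3(F_r\cup F_{r'})\big)_{r,r'}$ has infinite rank.
\end{restatable}

Thus no finite list of invariants of the two sides determines $c_3$ through a bilinear form.

The planar tropical formula is valid over every field of odd characteristic (Remark~\ref{rem:plane}).
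No formula for $c_3$ can have this property, even if finitely many characteristics are excluded.
Write $c_d^{(q)}(G)$ for the realisation number in characteristic $q$, counted with multiplicity.

\begin{restatable}{theorem}{charthm}\label{thm:char}
For every odd prime $q$ there is a minimally 3-rigid graph $G$ on $14q+25$ vertices with $0<c_3^{(q)}(G)<c_3(G)$.
\end{restatable}

Both theorems come from one observation.
As some vertices of a spatial mechanism escape to infinity, its bars turn into incidences between points and parabolas.
These incidences do not depend on the bar lengths, so a mechanism with \emph{generic} lengths can carry out exact ruler constructions.
Encoding arithmetic by incidences goes back to von Staudt and Mn\"ev.
Kapovich and Millson \cite{KM} used related ideas for linkages, but with specially chosen lengths.

\subsection{Layout of paper}

Section~\ref{sec:prelims} collects the results that we quote.
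In Section~\ref{sec:family} we construct graphs whose realisations are all real, and we count these realisations.
Section~\ref{sec:parity} uses calligraphs to deduce Theorems~\ref{thm:parity} and~\ref{thm:real}.
In Section~\ref{sec:mechanism} we build the spatial mechanism, and in Section~\ref{sec:space} we use it to prove Theorems~\ref{thm:rank} and~\ref{thm:char}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Rigidity and realisation numbers}

We write $\lambda_{uv}=\|p(u)-p(v)\|^2$, and \emph{length} always means squared length.
Over an algebraically closed field of characteristic other than two, $\|\cdot\|^2$ may be any non-degenerate quadratic form.

A graph on $n\ge d+1$ vertices is minimally $d$-rigid if and only if it has $dn-\binom{d+1}{2}$ edges and their lengths in a generic framework are algebraically independent.
For such a graph and algebraically independent lengths, every realisation is infinitesimally rigid and congruent to a generic framework.
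Each realisation is determined up to isometry by its pairwise distances, so
\begin{equation}\label{eq:degree}
c_d(G)=\big[\,\QQ(\lambda_{uv}:u,v\in V):\QQ(\lambda_e:e\in E)\,\big],
\end{equation}
where $p$ has indeterminate coordinates.
For an odd prime $q$ we define $c_d^{(q)}(G)$ by the same formula with $\FF_q$ in place of $\QQ$, and set it to zero if the degree is infinite.

By the theorem of Pollaczek-Geiringer and Laman \cite{PG,Laman}, a graph on $n$ vertices is minimally 2-rigid if and only if it has $2n-3$ edges and any $n'\ge2$ vertices span at most $2n'-3$ edges.
We also use the fact that 0-extensions and 1-extensions preserve minimal $d$-rigidity \cite{Whiteley}.

\begin{theorem}[{\cite[Thm 1.1]{DNS}}]\label{thm:mig}
If $G$ is minimally 2-rigid, has at least four vertices and has $c_2(G)$ odd, then $G$ is a 2-MIG.
In particular, $G$ contains no triangle.
\end{theorem}

\subsection{Calligraphs}

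Consider graphs with a distinguished edge $u_1u_2$ and a third distinguished vertex $x$.
Such a graph $F$ is a \emph{calligraph} if it has $2|V(F)|-4$ edges and at least one of $F+xu_1$ and $F+xu_2$ is 2-rigid.
The calligraphs $L$ and $R$ consist of the edge $u_1u_2$ together with $xu_1$ and $xu_2$ respectively.
The calligraph $C$ consists of $u_1u_2$ and a new vertex joined to $u_1$, $u_2$ and $x$.

\begin{theorem}[{\cite[Thm I]{GHL}}]\label{thm:calligraph}
Each calligraph $F$ can be given a class $[F]\in\ZZ^3$, with $[L]=(1,1,0)$, $[R]=(1,0,1)$ and $[C]=(2,0,0)$, so that the following holds.
If two calligraphs $F$ and $F'$ share only the vertices $u_1,u_2,x$ and the edge $u_1u_2$, and $F\cup F'$ is minimally 2-rigid, then
\[
c_2(F\cup F')=[F]\otimes[F'],\qquad\text{where }(a,b,c)\otimes(a',b',c')=aa'-bb'-cc'.
\]
\end{theorem}

We need two further calligraphs from \cite[Section 4]{DNS}, which have six and nine vertices.
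Only the following properties are used.

\begin{lemma}[{\cite[Lem.~4.6 and its proof]{DNS}}]\label{lem:classes}
There are calligraphs $\widetilde A_2$ and $\widetilde A_3$ with $[\widetilde A_2]=(11,3,3)$ and $[\widetilde A_3]=(122,19,58)$.
Each becomes minimally 2-rigid when $xu_1$ is added, and also when $xu_2$ is added.
\end{lemma}

\subsection{Counting tools}

Bernstein's theorem \cite{Bernstein} says that $k$ Laurent polynomials have at most as many isolated common zeros in $(\CC^*)^k$ as the mixed volume of their Newton polytopes.
The mixed volume is multilinear with respect to Minkowski sums.
For $k$ lattice segments it is the absolute value of the determinant of their vectors.

We write $\ham(B)$ for the number of undirected Hamiltonian cycles of a graph $B$.

\begin{theorem}[\cite{MIT}]\label{thm:ham}
Every NP search problem has a parsimonious polynomial-time reduction to finding a Hamiltonian cycle in a grid graph of maximum degree three.
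In particular, deciding whether $\ham(B)$ is odd is $\parP$-complete for bipartite graphs of maximum degree three.
\end{theorem}

\section{A family of graphs whose realisations are all real}\label{sec:family}

Let $B$ be a bipartite graph with parts $W$ and $\cT$ of equal size $m\ge2$, in which every $T\in\cT$ has degree two or three.
Set $W_0=W\cup\{0\}$.
We associate a triple in $W_0$ to each $T$, namely its neighbourhood, together with $0$ if $T$ has degree two.
A \emph{selection} is a choice of one pair from each triple such that the $m$ chosen pairs form a spanning tree of $W_0$.

\subsection{Selections and Hamiltonian cycles}

The following argument is the one that makes the fermionant hard modulo two \cite{MM}.

\begin{lemma}\label{lem:mod4}
Give each pair in each triple an odd weight, and let $N$ be the sum, over all selections, of the product of the weights of the chosen pairs.
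Then $N\equiv2\ham(B)\pmod 4$.
\end{lemma}

\begin{proof}
For $T\in\cT$, let $M_T$ be the weighted Laplacian of the triangle on its triple, viewed as a $W_0\times W_0$ matrix, with row and column $0$ deleted.
This matrix is symmetric and is supported on the neighbours of $T$.
On that support, its diagonal entries are even and its other entries are odd.
By the matrix-tree theorem, $N$ is the coefficient of $\prod_T t_T$ in $\det\big(\sum_T t_TM_T\big)$.
Hence
\[
N=\sum_{\sigma,\beta}\sgn(\sigma)\prod_{w\in W}M_{\beta(w)}\big(w,\sigma(w)\big),
\]
where $\sigma$ runs over the permutations of $W$ and $\beta$ over the bijections $W\to\cT$.

In a non-zero term, each non-trivial cycle of $\sigma$ traces an oriented cycle $w,\beta(w),\sigma(w),\dots$ in $B$.
Reversing one of these oriented cycles gives a different term with the same value.
Each fixed point of $\sigma$ contributes an even factor.
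So if $\sigma$ has $j$ cycles, counting fixed points, then the terms obtained from a given one by reversals sum to a multiple of $2^j$.
The groups with $j=1$ correspond to the Hamiltonian cycles of $B$, and each sums to twice an odd number.
\end{proof}

For the rest of this section we assume that a selection exists, and we fix one.
Write the triple of $T$ as $\{a_T,b_T,c_T\}$, where $\{a_T,b_T\}$ is the selected pair.
From now on, $N$ denotes the sum in Lemma~\ref{lem:mod4} in which $\{b_T,c_T\}$ has weight $1$ and the other two pairs have weight $3$.

\subsection{The construction}

\begin{definition}\label{def:skeleton}
The \emph{skeleton} is the tree with a vertex $o$, a vertex $w$ joined to $o$ for each $w\in W_0$, and a vertex $y_T$ joined to $a_T$ for each $T\in\cT$.
Each $T$ has two \emph{slots}, which are the ordered triples
\[
(u_1,u_2,x)=(a_T,y_T,b_T)\qquad\text{and}\qquad(u_1,u_2,x)=(o,c_T,y_T).
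\]
To \emph{fill} a slot with a calligraph is to glue in a copy along $u_1,u_2,x$ and the skeleton edge $u_1u_2$.
We write $G[F]$ for the graph in which all $2m$ slots are filled with $F$.
\end{definition}

Let $\cF=\{L,C,\widetilde A_2,\widetilde A_3\}$.

\begin{lemma}\label{lem:fill}
Filling the slots with any members of $\cF$ gives a minimally 2-rigid graph.
If some slot is filled with $L$, then this graph contains a triangle.
\end{lemma}

\begin{proof}
In the first slot of $T$, the calligraph $L$ adds the edge $a_Tb_T$ and creates the triangle $oa_Tb_T$.
In the second it adds $oy_T$ and creates the triangle $oa_Ty_T$.
The graph $G[L]$ is the cone over a tree, so it is minimally 2-rigid.

It remains to show that if $F'\cup L$ is minimally 2-rigid, then so is $F'\cup F$ for $F\in\cF\setminus\{L\}$.
The total number of edges is correct.
Take a vertex set $U$ with $n_1$ vertices in $F$ and $n_2$ in $F'$.
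Recall that $F+xu_1$, $F+xu_2$ and $F'+xu_1$ are all minimally 2-rigid.
If $U$ contains $x$, $u_1$ and $u_2$, then it spans at most $(2n_1-4)+(2n_2-4)-1=2|U|-3$ edges.
If it contains $x$ and exactly one $u_i$, then it spans at most $(2n_1-4)+(2n_2-3)=2|U|-3$ edges.
Otherwise the two parts of $U$ share at most one vertex, or exactly the edge $u_1u_2$, and the bound follows from the bounds for the two parts.
\end{proof}

\begin{proposition}\label{prop:count}
We have $r_2(G[C])=c_2(G[C])=2^{2m-1}N$.
\end{proposition}

\begin{proof}
Use coordinates $(z,z')$ on $\CC^2$ in which the quadratic form is $zz'$ and the real points are those with $z'=\bar z$.
Index the skeleton edges by $I=W_0\sqcup\cT$, where $w$ stands for $ow$ and $T$ for $a_Ty_T$.
Directed away from $o$, edge $i$ is a vector $(z_i,\lambda_i/z_i)$.
Up to translations and rotations, a placement of the skeleton is therefore a point $z$ of the $2m$-dimensional torus $(\CC^*)^I/\CC^*$.

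Let $s$ be a slot whose edge $u_1u_2$ has index $i$.
Its new vertex $v$ lies at $p(u_1)+(\alpha_sz_i,\alpha_s'\lambda_i/z_i)$, where $vu_1$ and $vu_2$ have lengths $\alpha_s\alpha_s'\lambda_i$ and $(1-\alpha_s)(1-\alpha_s')\lambda_i$.
These lengths determine the pair $\alpha_s,\alpha'_s$ up to order.
Let $\mu_s$ be the length of $vx$, and write $a,b,c$ for $a_T,b_T,c_T$.
The first and second slots of $T$ then impose, respectively,
\begin{equation}\label{eq:slots}
\begin{aligned}
(z_a-z_b+\alpha_sz_T)\Big(\frac{\lambda_a}{z_a}-\frac{\lambda_b}{z_b}+\frac{\alpha_s'\lambda_T}{z_T}\Big)&=\mu_s,\\
(z_a+z_T-\alpha_sz_c)\Big(\frac{\lambda_a}{z_a}+\frac{\lambda_T}{z_T}-\frac{\alpha_s'\lambda_c}{z_c}\Big)&=\mu_s.
\end{aligned}
\end{equation}
For generic lengths, $2c_2(G[C])$ is the total number of solutions of \eqref{eq:slots} over the $2^{2m}$ ways of ordering the pairs $\alpha_s,\alpha_s'$.

\emph{Upper bound.}
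An equation involving the indices $i,j,k$ has as Newton polytope the hexagon
\[
[0,e_i-e_j]+[0,e_j-e_k]+[0,e_k-e_i].
\]
So the mixed volume counts the ways to choose one pair of indices from each equation so as to obtain a spanning tree of $I$.
The index $T$ occurs only in its own two equations, whose index sets are $\{a,b,T\}$ and $\{a,c,T\}$.
Of the nine choices for these two equations, one isolates $T$ and one repeats a pair.
In the other seven we may delete or suppress $T$, which leaves a pair in $\{a,b,c\}$:
\[
(ab,aT),(ab,cT),(bT,aT)\mapsto ab,\qquad (aT,ac),(bT,ac),(aT,cT)\mapsto ac,\qquad (bT,cT)\mapsto bc .
\]
The mixed volume is therefore $N$, and Bernstein's theorem gives $2c_2(G[C])\le2^{2m}N$.

\emph{Lower bound.}
Choose real lengths with $\lambda_i=\mu_s=1$ and $\alpha'_s=\bar\alpha_s$, where the $\alpha_s$ have modulus one and are multiplicatively independent.
Fix any ordering of the pairs $\alpha_s,\alpha'_s$.
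Each equation now has the form $(X+Y+Z)(X^{-1}+Y^{-1}+Z^{-1})=1$, which is equivalent to
\[
(X+Y)(Y+Z)(Z+X)=0 .
\]
This is the classical splitting of the configuration curve of a rhombus.
Each factor prescribes the ratio $z_i/z_j$ for one pair of indices.
For one pair in each equation, which we call \emph{plain}, the ratio is $\pm1$.
For the other two pairs it is $\pm\alpha_s^{\pm1}$.
The plain pairs are the pairs $\{a_T,b_T\}$ and $\{a_T,T\}$, and they form a spanning tree of $I$.

Choose one factor from each equation so that the corresponding pairs form a spanning tree.
These factors have a unique common zero on the torus.
It has a representative with $|z_i|=1$ for all $i$, so it gives a real realisation.

We claim that no other factor vanishes at this point.
Suppose that a second factor of equation $s$ does.
Its pair closes a cycle with the tree, and the prescribed ratios around this cycle have product one.
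By multiplicative independence, the cycle uses only plain pairs from the other equations.
From equation $s$ it uses either the plain pair alone, or both of the other pairs.
In each case the ends of the plain pair of $s$ are joined by a path of other plain pairs, which is impossible in a tree.

It follows that different trees give different solutions.
At each of them the Jacobian of \eqref{eq:slots} is a non-zero multiple of the reduced incidence determinant of the tree, so the solution is simple.
We thus have $2^{2m}N$ infinitesimally rigid real realisations, distinct up to translations and rotations.
They all persist when we perturb the lengths to those of a nearby generic real framework.
Hence $2^{2m}N\le2r_2(G[C])\le2c_2(G[C])\le2^{2m}N$.
\end{proof}

\section{The parity of the 2-realisation number}\label{sec:parity}

By Lemma~\ref{lem:mod4} and Proposition~\ref{prop:count}, the parity of $\ham(B)$ is one binary digit of $c_2(G[C])$.
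It is not the last digit, because each copy of $C$ contributes a factor of two.
We remove these factors by using $\widetilde A_3$, which modulo two behaves like half of $C$ plus a term that contains a triangle.

\begin{theorem}\label{thm:congruence}
The graph $G[\widetilde A_3]$ is minimally 2-rigid, has $14m+2$ vertices, and satisfies
\[
c_2\big(G[\widetilde A_3]\big)\equiv\ham(B)\pmod2 .
\]
\end{theorem}

\begin{proof}
The skeleton has $2m+2$ vertices and each slot adds six.
Minimal rigidity is Lemma~\ref{lem:fill}.

Fill all slots but one with members of $\cF$.
By Lemma~\ref{lem:fill}, the result is a calligraph $F'$ with respect to the empty slot, and $F\cup F'$ is minimally 2-rigid for every $F\in\cF$.
By Theorem~\ref{thm:calligraph}, the realisation number is therefore a linear function of the class placed in any one slot.

Let $\ZZ_{(2)}$ be the ring of rationals with odd denominator.
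The classes of $L$, $\widetilde A_2$ and $\widetilde A_3$ have determinant $-155$, so they form a basis of $\ZZ_{(2)}^3$.
Let $\Phi$ be the multilinear form in $2m$ arguments from $\ZZ_{(2)}^3$ whose values on this basis are the realisation numbers of the corresponding filled graphs.
It takes values in $\ZZ_{(2)}$.
By induction on the number of slots filled with $C$, it gives the realisation number of every filling from $\cF$.

By Lemma~\ref{lem:fill} and Theorem~\ref{thm:mig}, $\Phi$ is even on every tuple of basis vectors that includes $[L]$.
Hence $\Phi$ takes values in $2\ZZ_{(2)}$ whenever one argument is $[L]$, whatever the other arguments are.

Now set $H=(1,0,0)=\frac12[C]$.
Lemma~\ref{lem:classes} gives $[\widetilde A_3]=H+[L]+(120,18,58)$.
Working modulo $2\ZZ_{(2)}$, we obtain
\[
c_2\big(G[\widetilde A_3]\big)\equiv\Phi\big(H+[L],\dots,H+[L]\big)\equiv\Phi(H,\dots,H)=2^{-2m}c_2(G[C])=\frac N2 ,
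\]
where the last step is Proposition~\ref{prop:count}.
The result follows from Lemma~\ref{lem:mod4}.
\end{proof}

\paritythm*

\begin{proof}
Let $B$ be a bipartite graph of maximum degree three.
If its parts have different sizes, or it has fewer than four vertices, or some vertex has degree less than two, then $\ham(B)=0$.
Otherwise we look for a selection, which is an instance of matroid intersection and can be solved in polynomial time \cite{Edmonds}.
If there is none, then $\ham(B)$ is even by Lemma~\ref{lem:mod4}.
In all these cases we output $K_{3,3}$, which is a 2-MIG with eight realisations.

If there is a selection, we construct $G[\widetilde A_3]$ and test whether it is a 2-MIG.
This takes polynomial time, since it suffices to find the maximal rigid subgraphs after deleting each edge in turn.
If it is a 2-MIG then we output it.
If not, its realisation number is even by Theorem~\ref{thm:mig}, and we output $K_{3,3}$.
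By Theorems~\ref{thm:congruence} and~\ref{thm:ham}, the problem is $\parP$-hard.

For membership we use the recursion of \cite{CGGKLS}.
It expresses $2c_2(G)$ as the value at $(G,G)$ of a function on pairs of multigraphs with a common edge set.
This function is $0$ or $1$ in explicit base cases.
Otherwise it is a sum, over an efficiently recognisable family of edge subsets, of a single value or a product of two values.
These values are taken at explicit minors whose edge sets are disjoint proper subsets of the current one.
A term of the fully expanded recursion is thus a tree with at most $2|E|$ nodes, which can be guessed and checked in polynomial time.
So $2c_2$ is in $\#\mathrm P$, and hence so is $\binom{2c_2}{2}=c_2(2c_2-1)$, which has the same parity as $c_2$.
\end{proof}

\realthm*

\begin{proof}
As above, we may assume that $B$ has a selection.
By Proposition~\ref{prop:count} and Lemma~\ref{lem:mod4}, the graph $G[C]$ has $r_2=c_2$, and $2^{-2m}r_2(G[C])$ is an integer with the same parity as $\ham(B)$.
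\end{proof}

\section{A spatial mechanism that performs ruler constructions}\label{sec:mechanism}

\subsection{Points and parabolas}

We identify 3-space with the space of polynomials $v=\alpha_2t^2+\alpha_1t+\alpha_0$, with quadratic form $\|v\|^2=\alpha_1^2-4\alpha_0\alpha_2$.
A direct computation shows that
\begin{equation}\label{eq:far}
u=\gamma+\frac{(t-s)^2}{4\epsilon}\qquad\text{satisfies}\qquad\|u-v\|^2=\|v-\gamma\|^2+\frac{v(s)-\gamma}{\epsilon}.
\end{equation}
When $\epsilon$ is small the point $u$ is far away.
An edge $uv$ can still have bounded length, provided that the parabola $v$ nearly passes through the point $(s,\gamma)$.
This is the classical link between isotropic planes and Laguerre geometry.

We make ``small'' precise with a valuation.
Fix $r\ge3$, and work in one of three settings, each with the $\pi$-adic valuation:
\begin{itemize}
\item[(a)] the field $\QQ(\pi)$;
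\item[(b)] the field $\FF_q(\pi)$, where $r=q$ is an odd prime;
\item[(c)] the field $\QQ$, where $\pi=r=q$ is an odd prime.
\end{itemize}
Let $\KK$ be obtained from this field by adjoining indeterminates, which we call \emph{parameters}, with the Gauss valuation.
The parameters are thus units with algebraically independent residues.
We use the following standard fact repeatedly.
Elements with algebraically independent residues are algebraically independent, and the valuation restricts to the Gauss valuation on the field that they generate over the prime field.
In settings (a) and (b) this restriction is trivial, so the valuation is also trivial on every element algebraic over that field.

\subsection{The configuration}

In the projective plane, take the $2r+3$ points
\[
O=(1:0:0),\quad A=(0:1:0),\quad A'=(1:-1:0),\quad P_j=(j:0:1),\quad Q_j=(j:1:1)
\]
for $0\le j<r$.
Take also the following $2r+3$ lines, with the listed incidences.
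\begin{center}
\begin{tabular}{lll}
line & equation & points\\ \hline
$\ell$ & $x_2=0$ & $O,P_0,\dots,P_{r-1}$\\
$\ell'$ & $x_2=x_3$ & $O,Q_0,\dots,Q_{r-1}$\\
$\ell''$ & $x_3=0$ & $O,A,A'$\\
$h_j\ \ (0\le j<r)$ & $x_1=jx_3$ & $A,P_j,Q_j$\\
$h_j'\ \ (0\le j<r-1)$ & $x_1+x_2=(j+1)x_3$ & $A',Q_j,P_{j+1}$\\
$h_{r-1}'$ & $x_1+x_2=rx_3$ & $A',Q_{r-1}$
\end{tabular}
\end{center}
In all three settings the points are distinct in the residue plane, and so are the lines.
The point $P_0$ lies on $h'_{r-1}$ exactly in characteristic $r$, and the configuration is then the Reid geometry (see \cite{Oxley}).

We now turn the lines into parabolas.
Choose a generic point $K$, and let $g$ be the conic through $K,P_0,P_1,Q_0,Q_1$.
Choose affine coordinates $(X,Y)$ in which $K$ is the point at infinity of the $Y$-axis and $X=0$ is the tangent to $g$ at $K$, and which are otherwise generic.
These choices use $2+5$ parameters.
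The conic has an equation $XY=\psi(X)$ with $\deg\psi\le2$.

In the residue plane, no line through two configuration points contains $K$.
The tangent at $K$ contains no configuration point, because $K$ is a generic point of a smooth conic and the characteristic is not two.
So the configuration points are finite, the residues of their $X$-coordinates are distinct and non-zero, and no configuration line is vertical.

With two further parameters $s_0$ and $\gamma_0$, make the replacements
\[
\begin{aligned}
\text{point }(X,Y)&\ \longmapsto\ (s,\gamma)=(s_0+X,\ \gamma_0+XY),\\
\text{line }Y=\alpha X+\beta&\ \longmapsto\ \gamma_0+\alpha(t-s_0)^2+\beta(t-s_0),\\
\text{conic }g&\ \longmapsto\ \gamma_0+\psi(t-s_0),
\end{aligned}
\]
keeping the same names.
Incidences are preserved.
We add the point $Z=(s_0,\gamma_0)$, which is incident with every line.
The $2r+4$ points now have $s$-coordinates with distinct residues.
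Each of them other than $Z$ lies on at least two lines.
Any two of $\ell,\ell',g$ meet in two distinct points, as do any two lines through a point other than $Z$.
Such a pair of parabolas has different slopes at each of its two common points.

The three parabolas $\ell,\ell',g$ determine $Z,P_0,P_1,Q_0,Q_1$ up to finitely many choices, and these points determine all nine parameters.
Hence the nine coefficients of $\ell,\ell',g$ have algebraically independent residues.
Let $k_0$ be the field generated by the residues of the nine parameters.
In settings (a) and (b) we also regard it as a subfield of $\KK$.

\subsection{The mechanism}

We define a set of $n=14r+25$ vertices and place them in $\KK^3$.
All dotted symbols and all $\eta_u$ below are new parameters.
\begin{itemize}
\item There are three \emph{base vertices}, placed at $\ell$, $\ell'$ and $g$.
\item Each line $v$, including $\ell$ and $\ell'$, has six \emph{copies}.
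Each copy is placed at $v+\pi\dot v$, where $\dot v$ is a polynomial of degree two with three parameters of its own as coefficients.
\item Each point $u=(s_u,\gamma_u)$ has one \emph{far vertex}.
It is placed as in \eqref{eq:far} with
\[
s=s_u+\pi\dot s_u,\qquad\gamma=\gamma_u+\pi\dot\gamma_u,\qquad\epsilon=\pi\eta_u .
\]
\end{itemize}
This placement is generic over the prime field.
By \eqref{eq:far}, the distance between any two far vertices has negative valuation.

Let $E_0$ be the set of edges that join the far vertex of each point to all base vertices and copies incident with that point.
Here we use the incidences in the table, those of $Z$, and those of $g$ with $P_0,P_1,Q_0,Q_1$.
By \eqref{eq:far}, the length of $uv\in E_0$ has residue
\begin{equation}\label{eq:residue}
\bar\lambda_{uv}=\|v-\gamma_u\|^2+\frac{f_{uv}}{\eta_u},\qquad\text{where }f_{uv}=\dot v(s_u)+\frac{dv}{dt}(s_u)\,\dot s_u-\dot\gamma_u .
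\end{equation}
In this formula, undotted $v$, $s_u$ and $\gamma_u$ denote residues of the unperturbed data, and $\dot v=0$ for a base vertex.

Let $\Lambda$ be the field generated over $k_0$ by the quotients $\eta_u/\eta_Z$ and the quotients of the dotted parameters by $\eta_Z$.
It has transcendence degree $3n-10$ over $k_0$, and $\eta_Z$ is transcendental over it.

\begin{lemma}\label{lem:generate}
The residues $\bar\lambda_e$, for $e\in E_0$, generate $\Lambda$ over $k_0$.
\end{lemma}

\begin{proof}
They lie in $\Lambda$ by \eqref{eq:residue}.
Let $\Lambda'$ be the field that they generate over $k_0$.

Take a point $u\ne Z$.
It lies on a line with four incident points $u_1=Z$, $u_2=u$, $u_3$ and $u_4$.
There are non-zero $\kappa_i\in k_0$ such that $\sum_i\kappa_i\varphi(s_{u_i})=0$ for every polynomial $\varphi$ of degree at most two.
For two copies $v,w$ of the line, \eqref{eq:residue} gives $\eta_{u_i}(\bar\lambda_{u_iv}-\bar\lambda_{u_iw})=(\dot v-\dot w)(s_{u_i})$, and so
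\[
\sum_{i=1}^4\kappa_i\,(\bar\lambda_{u_iv}-\bar\lambda_{u_iw})\,\eta_{u_i}=0 .
\]
The differences $\dot v-\dot w$ span the space of polynomials of degree at most two.
We therefore have three independent linear equations over $\Lambda'$ for the four $\eta_{u_i}$.
Thus $\eta_u/\eta_Z\in\Lambda'$, and it follows that $f_e/\eta_Z\in\Lambda'$ for all $e\in E_0$.

It remains to show that the $k_0$-linear forms $f_e$ span the space of all linear forms in the dotted variables.
Suppose that every $f_e$ vanishes, and call a vertex \emph{fixed} if its dotted variables vanish.
A point on two fixed parabolas with different slopes is fixed, and a parabola through three fixed points is fixed.
The base vertices are fixed, and they fix $Z,O,P_0,P_1,Q_0,Q_1$.
Since $Z$ is on every line, the copies of any line through two other fixed points are fixed.
We obtain in turn $\ell,\ell',h_0,h_1,h_0',A,\ell''$ and $A'$.
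We then obtain $h_j',P_{j+1},h_{j+1},Q_{j+1}$ for $j=1,\dots,r-2$, and finally $h'_{r-1}$.
So every vertex is fixed.
\end{proof}

The eighteen edges of $E_0$ at the copies of $h'_{r-1}$ have algebraically independent residues over $k_0$, because each copy has three parameters of its own.
Extend them to a set $E_1\subseteq E_0$ whose residues form a transcendence basis of $\Lambda$ over $k_0$.
The residues in settings (b) and (c) are the same, so we use the same set $E_1$ in both.

\begin{definition}
The graph $M_r$ consists of the triangle on the base vertices together with the edges of $E_1$.
\end{definition}

Thus $M_r$ has $3n-7$ edges, and their lengths have algebraically independent residues.
It is a mechanism with one degree of freedom, and our placement is a point at infinity of its motion.

\section{Two obstructions in three dimensions}\label{sec:space}

\subsection{There are no spatial calligraphs}

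In this subsection we work in setting (a), with the same nine parameters for every $r$.
Form $F_r$ from $M_r$ by adding a vertex $x$ joined to the base vertex $\ell$ and to two copies $v_1,v_2$ of $h_{r-1}$.
The base triangle and the edge $x\ell$ form the graph $S$.

\rankthm*

\begin{proof}
We begin with rigidity.

\begin{claim}\label{claim:rigid}
The graph $F_r\cup F_{r'}$ is minimally 3-rigid.
\end{claim}

\begin{proof}
It has the correct number of edges.
With the base fixed, $M_r$ has a one-dimensional space of infinitesimal motions.
The distance $\|v_1-\ell\|^2$ differs from an element of $k_0$ by a non-zero element of positive valuation.
It is therefore not algebraic over $k_0$ and the lengths of $M_r$, so the motion changes it.
The same holds for $M_{r'}$, in which we call the corresponding vertices $w_1$ and $w_2$.

Place $M_r\cup M_{r'}$ generically, put $x$ at a generic point of the line through $\ell$ and $v_1$, and consider an infinitesimal motion that fixes the base.
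The edges $x\ell$ and $xv_1$ preserve the distance from $\ell$ to $v_1$, so all of $M_r$ is fixed.
The vertex $x$ is also joined to $\ell,v_2,w_1,w_2$, and it is in generic position relative to $v_2$ and $M_{r'}$.
Since $v_2$ is fixed, we may regard it as joined to the base by three edges.
What remains is then a 1-extension, on the edge $\ell w_1$, of a minimally 3-rigid graph.
Hence the motion is zero.
\end{proof}

Let $\rho$ be the length of $x\ell$, and let $k$ be the algebraic closure of $k_0(\rho)$.
The vertex $x$ lies on a sphere $\Sigma$ with centre $\ell$.
Its projective closure $\overline\Sigma$ is a smooth quadric over $k$.
Let $\xi_r\in\overline\Sigma(k)$ be the point at infinity in the direction $(t-s_{P_{r-1}})^2$.
The points $\xi_r$ are pairwise distinct.

Give the edges of $F_r$ outside $S$ lengths that are algebraically independent over $k$.
With the base fixed, the realisations of $F_r$ form a smooth affine curve $\cC_r$.
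The position of $x$ defines a map $\cC_r\to\Sigma$.
Let $\Gamma_r$ be the closure in $\overline\Sigma$ of its image, as a cycle with multiplicities.

\begin{claim}\label{claim:base}
The map is non-constant on every component of $\cC_r$, no component of $\Gamma_r$ is defined over $k$, and $\xi_r\in\Gamma_r$.
\end{claim}

\begin{proof}
Place $x$ as a second far vertex for the point $P_{r-1}$, with new parameters $\dot s_x,\dot\gamma_x,\eta_x$.
Its three lengths have residues given by \eqref{eq:residue}.
The difference $\bar\lambda_{xv_1}-\bar\lambda_{xv_2}$ determines $\eta_x/\eta_Z$ over $\Lambda$.
The residues $\bar\lambda_{xv_1}$ and $\bar\lambda_{x\ell}$ then determine $\dot s_x/\eta_Z$ and $\dot\gamma_x/\eta_Z$, since $\ell$ and $h_{r-1}$ have different slopes at $P_{r-1}$.
So the three residues are algebraically independent over $\Lambda$.

The valuation is therefore trivial on the field generated by $k_0$ and all lengths of $F_r$.
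It defines a place of $\cC_r$ at which $x$ tends to $\xi_r$.
In particular, $x$ is non-constant on one component, and $\xi_r\in\Gamma_r$.

The space of all placements with the given base and with $x\in\Sigma$ is irreducible.
So the components of $\cC_r$ are conjugate to each other, and a generic point of any one of them is a generic point of this space over $k$.
The remaining assertions follow.
\end{proof}

Let $\Gamma_r'$ be a second copy of $\Gamma_r$, defined by independent lengths.
The two copies have no common component, and every $k$-point on one lies on the other.
Blowing up such a point lowers their intersection number, which cannot become negative.
After finitely many blow-ups at $k$-points, the strict transform of $\Gamma_r$ therefore contains no $k$-point.

Its class then pulls back to the class of the strict transform on every further blow-up defined over $k$.
We obtain an element $D_r$ of the direct limit $\mathcal P$ of the spaces $\operatorname{Pic}(\Sigma')\otimes\QQ$, where $\Sigma'$ runs over all such blow-ups of $\overline\Sigma$.
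This is the Picard--Manin space of $\overline\Sigma$, and it carries the intersection form.

\begin{claim}\label{claim:product}
We have $2c_3(F_r\cup F_{r'})=D_r\cdot D_{r'}$.
\end{claim}

\begin{proof}
Give the two sides independent lengths, and pass to a blow-up $\Sigma'$ on which neither strict transform contains a $k$-point.
Call a point of $\Gamma_r$ \emph{bad} if it lies over $\overline\Sigma\setminus\Sigma$ or over a blown-up point, or is the image of a point at infinity of $\cC_r$.
There are finitely many bad points.
Each is algebraic over $k$ and the lengths of $F_r$, and none is a $k$-point.

The lengths of $F_{r'}$ are independent of those of $F_r$.
So if a bad point lay on $\Gamma_{r'}$, then $\Gamma_{r'}$ would contain its Zariski closure over $k$.
This closure has positive dimension, contradicting Claim~\ref{claim:base}.
The same argument applies with the two sides exchanged.

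Hence $D_r\cdot D_{r'}$ is the length of the finite scheme $\cC_r\times_\Sigma\cC_{r'}$.
This is the scheme of realisations of $F_r\cup F_{r'}$ with the base fixed, and it is reduced by Claim~\ref{claim:rigid}.
Each congruence class occurs in it twice, because of the reflection in the plane of the base.
\end{proof}

For $\xi\in\overline\Sigma(k)$, intersection with the exceptional class over $\xi$ is a linear functional on $\mathcal P$.
Its value on $D_r$ is the multiplicity of $\Gamma_r$ at $\xi$.
For each $r$, this value is non-zero for only finitely many $\xi$, and it is non-zero for $\xi=\xi_r$ by Claim~\ref{claim:base}.
Since the $\xi_r$ are distinct, the classes $D_r$ span an infinite-dimensional space.

Choose any $j$ linearly independent classes among them.
By the Hodge index theorem \cite[Section V.1]{Hartshorne}, a totally isotropic subspace of $\mathcal P$ has dimension at most one.
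Their Gram matrix therefore has rank at least $j-1$.
As $j$ is arbitrary, Claim~\ref{claim:product} completes the proof.
\end{proof}

\subsection{Dependence on the characteristic}

We now take $r=q$.
The six edges joining the far vertex $P_0$ to the copies of $h'_{q-1}$ are not in $E_0$, and we call them \emph{closing edges}.

\charthm*

\begin{proof}
We first show that $M_q+e$ is minimally 3-rigid in characteristic $q$ for some closing edge $e$.

The graph $K_{4,6}$ is infinitesimally rigid in every odd characteristic, by the argument of Bolker and Roth \cite{BR}.
Indeed, an infinitesimal motion agrees with an affine map on the part of size four.
The strain of this map is a quadric through those four points, and each of the other six vertices must also lie on it.
Since no non-zero quadric contains ten generic points, the motion is trivial.

Work in setting (b), and suppose that the length of every closing edge is algebraic over the field generated by the lengths of $M_q$.
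The closing edges and our eighteen prescribed edges form a copy of $K_{4,6}$, with parts $\{Z,A',Q_{q-1},P_0\}$ and the copies of $h'_{q-1}$.
So the distance between the far vertices $Z$ and $A'$ is also algebraic over this field.
This is impossible, because the valuation is trivial on the field and negative on that distance.

Hence there is a closing edge $e$ such that the $3n-6$ lengths of $G=M_q+e$ are algebraically independent in characteristic $q$.
It follows that $c_3^{(q)}(G)>0$, and that $G$ is also minimally 3-rigid in characteristic zero.

Now let $\mathbb L_0\subseteq\mathbb L$ be the two fields in \eqref{eq:degree}.
Then $\mathbb L_0$ is a rational function field over $\QQ$ in the lengths of $G$.
Let $\nu_0$ be the Gauss extension of the $q$-adic valuation to $\mathbb L_0$.
We exhibit two extensions of $\nu_0$ to $\mathbb L$.

For the first, take a placement whose coordinates are all parameters, and restrict the Gauss valuation to $\mathbb L$.
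The lengths of $G$ have algebraically independent residues by what we have just proved, so this valuation $\nu_1$ extends $\nu_0$.
Its residue field contains the residues of all pairwise distances, so its residue degree is at least $c_3^{(q)}(G)$.
Every pairwise distance has non-negative value under $\nu_1$.

For the second, use the generic placement of Section~\ref{sec:mechanism} in setting (c).
At the point $P_0$, the linear form $x_1+x_2-qx_3$ takes the value $-q$.
So the parabola $h'_{q-1}$ misses the point $P_0$ by $q$ times a unit, whose residue is some non-zero $\delta\in k_0$.
By \eqref{eq:far}, the residue of $\lambda_e$ is given by \eqref{eq:residue} with the additional term $\delta/\eta_{P_0}$.
It is therefore transcendental over $\Lambda$.
Thus the lengths of $G$ again have algebraically independent residues, and we obtain an extension $\nu_2$ of $\nu_0$.
It differs from $\nu_1$, because it is negative on the distance between two far vertices.

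The sum of the residue degrees of the extensions of $\nu_0$ is at most $[\mathbb L:\mathbb L_0]$, by the fundamental inequality \cite[Section 3.3]{EP}.
Hence $c_3(G)\ge c_3^{(q)}(G)+1$.
\end{proof}

\begin{remark}\label{rem:plane}
Nothing of this kind happens in the plane.
There the length of an edge is a product $z_ez_e'$, where $z$ and $z'$ lie in the cut space of $G$.
So $2c_2(G)$ is the degree of the intersection, in the projective torus, of the cut space with a generic translate of its reciprocal.
Over any algebraically closed field, this degree is the stable intersection number of the Bergman fan of the cycle matroid with its negative; see \cite[Sections 3.6 and 4.2]{MS} and \cite{Clarke}.
Hence $c_2^{(q)}(G)=c_2(G)$ for every odd prime $q$.
\end{remark}

\begin{remark}
Theorems~\ref{thm:rank} and~\ref{thm:char} exclude bilinear gluing formulas of finite rank, and formulas valid in all large characteristics.
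They do not exclude every conceivable combinatorial description of $c_3$ over $\CC$, and we do not determine the exact complexity of computing it.
We also leave open whether Theorem~\ref{thm:parity} holds in dimensions $d\ge3$.
\end{remark}

\end{document}
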